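\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\begin{document}

\title{Pareto optimality and proportionality up to any item\\ are incompatible for chores}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the allocation of indivisible chores among agents with additive costs and equal shares. We show that an allocation that is Pareto optimal and proportional up to any item (PROPX) need not exist. In our instance there are six agents, all costs are strictly positive, and every PROPX allocation can be improved strictly for every agent. The two properties are compatible when there are at most three agents, or when all agents but one rank the chores in the same order.

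\medskip\noindent\emph{Keywords:} Fair division, Chores, Pareto optimality, Proportionality
\end{abstract}

\section{Introduction}

A division of chores among $n$ agents is proportional if each agent bears at most a $1/n$ fraction of her total cost. With indivisible chores this may be impossible. Aziz, Moulin and Sandomirskiy~\cite{AMS} proved that \emph{proportionality up to one item (PROP1)} can always be combined with \emph{Pareto optimality (PO)}. They also considered the stronger notion \emph{PROPX}, under which an agent must reach her proportional share after dropping \emph{any} one of her chores, however small.

For goods, PROPX allocations need not exist~\cite{Moulin,AMS}. For chores, they always exist and can be computed efficiently~\cite{Moulin,LLW}. Whether one of them is always Pareto optimal has been an open problem~\cite{LLW,ALMWZ}. The difficulty is that a Pareto improvement can destroy PROPX (Example~\ref{ex}).

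The known negative results each change the question. If agents must also pass the PROPX test on chores of zero cost, then PROPX conflicts with PO~\cite{LLW}. With positive costs, PROPX conflicts with \emph{fractional} Pareto optimality~\cite{ALMWZ}. Closest to our work, Aziz and Li~\cite{AL} recently showed that \emph{weighted} PROPX conflicts with PO, using two agents with unequal shares. Among envy-based notions, EF1 is compatible with PO for chores~\cite{Mahara}, whereas EFX is incompatible with PO for both chores~\cite{HT} and goods~\cite{MRT}. For chores EFX is more demanding than PROPX, so these results do not decide the question.

\paragraph{Contribution}
We settle the problem in the negative. There is an instance with six agents, equal shares and strictly positive additive costs in which no PROPX allocation is even weakly Pareto optimal (Theorem~\ref{th:main}). The incompatibility survives all sufficiently small perturbations of the costs. We also prove that a PROPX and PO allocation exists for any number of agents if all but one have a common ranking of the chores (Theorem~\ref{th:rank}), and for any instance with at most three agents (Theorem~\ref{th:three}).

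\paragraph{Method}
The instance has eight small chores, called \emph{errands}, and many large ones, called \emph{tasks}. A partition of the tasks is summarized by a $6\times6$ matrix of costs. We first design a family of matrices in which every PROPX allocation is dominated by an allocation coming from another member of the family. The main work is then to realize this family with additive costs. Every nearly balanced partition must belong to the family, while essentially every unbalanced vector of costs must be attainable.

Prescribing the nearly balanced partitions and then perturbing common values is an idea from the maximin share counterexamples of Kurokawa, Procaccia and Wang~\cite{KPW}. The digit encodings are those familiar from subset sum reductions~\cite{Karp}. Here we must also control the unbalanced partitions, since they too can be PROPX.

\section{Preliminaries}

A set $O$ of chores is allocated to a set $N$ of $n$ agents. Agent $i$ has an additive cost function $c_i\ge0$. An \emph{allocation} $\pi=(\pi_1,\dots,\pi_n)$ is a partition of $O$ in which $i$ receives $\pi_i$.

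An allocation is \emph{PO} if no allocation lowers some agent's cost without raising another's. An allocation $\pi'$ \emph{strictly dominates} $\pi$ if $c_i(\pi'_i)<c_i(\pi_i)$ for all $i$. An allocation that is not strictly dominated is \emph{weakly PO}. Every PO allocation is weakly PO.

An allocation $\pi$ is \emph{PROPX} if
\[
c_i(\pi_i\setminus\{o\})\le c_i(O)/n\qquad\text{for all $i\in N$ and all $o\in\pi_i$ with $c_i(o)>0$.}
\]
Equivalently, an agent who exceeds her share by $x>0$ holds no chore whose cost to her lies strictly between $0$ and $x$.

\section{Counterexample}

Throughout this section $n=6$ and
\[
\tau=1/10,\qquad \delta=10^{-7},\qquad \Lambda=4000.
\]
All costs, matrix entries and vector coordinates below are integer multiples of $\delta^2$.

\subsection{Errands and frames}

The agents form two \emph{teams} of three. Each team has two \emph{juniors} and one \emph{senior}. A junior owns one errand of length $1$. A senior owns two errands, of lengths $1$ and $2$. Put $\varepsilon_i=\delta^2$ if $i$ is a junior and $\varepsilon_i=\delta$ if $i$ is a senior. An errand of length $\lambda$ owned by $i$ costs
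\[
\lambda\varepsilon_i\ \text{ to $i$},\qquad \lambda\ \text{ to her teammates},\qquad 100\lambda\ \text{ to the other team.}
\]
Let $B_j$ be agent $j$'s cost for all eight errands, so that $502<B_j<505$.

The tasks will be chosen so that all agents have the same proportional share $\sigma$. The \emph{matrix} of a partition $(L_1,\dots,L_6)$ of the tasks has entries $M_{jb}=c_j(L_b)-\sigma$. Its $j$th row sums to $-B_j$. In an allocation, the \emph{level} $\ell_j$ of agent $j$ is the cost of her tasks minus $\sigma$. Her \emph{balance} $x_j=c_j(\pi_j)-\sigma$ is her level plus the cost of the errands she holds.

The \emph{gain} of a matrix is $G=-\sum_b\min_jM_{jb}$. A \emph{frame} is a $6\times 6$ matrix with row sums $-B_j$ and gain at most $\Lambda$. The gain of a frame is positive, and the levels satisfy $\sum_j\ell_j\ge-G$ however the columns are assigned. We use two kinds of frames.

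\paragraph{Open frames}
A frame with gain $G$ is \emph{open} if it has a column whose entries are all at least
\[
T(G)=\frac\tau4\Bigl(1+\frac G\Lambda\Bigr).
\]
In particular, a frame is open if all entries of some column are at least $\tau/2$.

\paragraph{Locked frames}
A \emph{locked} frame is specified by an agent $i$, its \emph{leader}, whose teammates we call $j$ and $j'$, and by the following parameters:
\begin{itemize}
\item numbers $a_j,a_{j'}\in[-508,\tau]$;
\item integers $k_1,k_2,k_3\ge0$ with sum $k\in[3,15]$, each at least $1$ if $i$ is a senior;
\item a number $t\le\tau/8$ such that
\begin{equation}\label{eq:budget}
t\ \ge\ 3\varepsilon_i(1+k)+3\delta\,(2\tau-a_j-a_{j'}).
\end{equation}
\end{itemize}
Note that \eqref{eq:budget} implies $t>0$. The matrix is
\[
\begin{array}{c|cccccc}
i & t&\tau&\tau&*&0&0\\
j & \tau&t+a_j&\tau&*&0&0\\
j'& \tau&\tau&t+a_{j'}&*&0&0\\
\text{each other agent}&*&\tau&\tau&t-100k_1-90&t-100k_2-90&t-100k_3-90
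\end{array}
\]
where each $*$ is determined by its row sum. In the first three rows, $*$ lies between $-506$ and $6$. In the other rows it lies between $64$ and $1770$. The gain is at most $2\cdot508+1770+506<\Lambda$, so this is a frame. We call its last three columns \emph{piles} $1,2,3$.

The \emph{core} consists of all locked frames and all open frames with entries in $[-2\Lambda,2\Lambda]$. It is a finite set. In Section~\ref{sec:tasks} we construct tasks and a number $Y$ with the following properties.
\begin{enumerate}
\item[(P1)] Every frame in the core is the matrix of a partition of the tasks.
\item[(P2)] Up to the order of columns, the matrix of every partition is an open or a locked frame.
\item[(P3)] If $\sum_jy_j=-\Lambda$ and $\tau/2\le\max_jy_j\le Y$, the tasks can be allocated so that each agent $j$ has level $y_j$.
\item[(P4)] In every PROPX allocation, all balances are at most $Y$.
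\end{enumerate}

\begin{lemma}\label{lm:dom}
If (P1)--(P4) hold, every PROPX allocation is strictly dominated.
\end{lemma}

\begin{proof}
Take a PROPX allocation with levels $\ell$ and balances $x$. An agent with positive level holds no errand, since she would still exceed her share after dropping it. By (P2), one of three cases applies.

\medskip\noindent\emph{Case 1: $x_i\ge\tau$ for some $i$.}
By PROPX, $i$ holds none of her own errands. Give every errand to its owner. This lowers the total cost of errands by at least $1-\delta$. Let $y_j$ be $x_j-\delta$ minus the cost to $j$ of her own errands. Then
\[
\sum_jy_j\ \ge\ \sum_j\ell_j+1-7\delta\ >\ -\Lambda,\qquad y_i\ge\tau-4\delta>\tau/2 .
\]
Lower one coordinate other than $i$ until the sum is $-\Lambda$. By (P4) and (P3), the tasks can be allocated with levels $y$. Every agent is then strictly better off.

\medskip\noindent\emph{Case 2: all balances are below $\tau$ and the frame is open.}
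Let $G$ be its gain. Some agent $i$ has $\ell_i\ge T(G)>\tau/4$, and she holds no errand.

Suppose first that $\sum_j\ell_j>-506$. All levels are below $\tau$, so all exceed $-507$. Take the locked frame with leader $i$ and
\[
t=\tau/8,\qquad a_j=\ell_j-\tau,\qquad a_{j'}=\ell_{j'}-\tau,\qquad k_1=k_2=k_3=5.
\]
Inequality \eqref{eq:budget} holds because $3\delta(16+1017)<\tau/8$. By (P1) this frame is available. Give its first three columns to $i,j,j'$ and the piles to the other team, and leave the errands where they are. Every level strictly falls.

Suppose now that $\sum_j\ell_j\le-506$. Let $h$ hold the length-$1$ errand of $i$, and move that errand to $i$. Put $\ell'_h=\ell_h+1-2\delta$ and $\ell'_j=\ell_j-2\delta$ for $j\ne h$. With levels $\ell'$, every agent is strictly better off, so it suffices to realize $\ell'$.

Form a matrix with every row equal to $\ell'$. Since $\sum_j\ell'_j<-505$, each row sum can be corrected by increasing one off-diagonal entry. The resulting gain is $G'=-\sum_j\ell'_j\le G-1/2$. Every entry of column $i$ is at least
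\[
T(G)-2\delta\ \ge\ T(G)-\frac{\tau}{8\Lambda}\ \ge\ T(G').
\]
Moreover $-\Lambda-1<\ell'_j<\tau$, and each correction is at most $\Lambda$. So the matrix is an open frame in the core with diagonal $\ell'$, and (P1) applies.

\medskip\noindent\emph{Case 3: all balances are below $\tau$ and the frame is locked.}
No agent holds a column in which her entry is at least $\tau$. Hence the leader $i$ and her teammates hold their own columns, and the other team holds the piles. Since $t>0$, the leader holds no errand. Since balances are below $\tau$,
\begin{equation}\label{eq:cap}
\text{the errands of $i$'s team held with pile $b$ have total length at most $k_b$.}
\end{equation}

Let $o$ be the leader's longest errand. Give $o$ to her and lower $t$ by $3\varepsilon_i$, with every agent keeping her column. All six levels fall by $3\varepsilon_i$, and $o$ costs the leader at most $2\varepsilon_i$, so everyone strictly gains. To restore \eqref{eq:budget} we make one further change. It takes back no more from any agent than she saves on errands. In (c)--(e), $u$ and $v$ are the errands of lengths $1$ and $2$ owned by the senior of $i$'s team.
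\begin{enumerate}
\item[(a)] \emph{A teammate $h$ held $o$.} Raise $a_h$ by $1$.
\end{enumerate}
In the remaining cases $o$ was held with a pile $b$.
\begin{enumerate}
\item[(b)] \emph{$i$ is a senior.} By \eqref{eq:cap}, $k_b\ge2$. Lower $k_b$ by $1$.
\item[(c)] \emph{$i$ is a junior and a teammate $h$ holds $u$.} Move $u$ to pile $b$, where it replaces $o$. Agent $h$ saves at least $\delta$. Raise $a_h$ by $\delta$.
\item[(d)] \emph{$i$ is a junior, $u$ is held with a pile $b'$, and a teammate $h$ holds $v$.} Move $v$ to pile $b$ and $u$ to $h$. Agent $h$ saves at least $\delta$. Raise $a_h$ by $\delta$. If $b'\ne b$, also raise $k_b$ by $1$ and lower $k_{b'}$ by $1$. This is possible by \eqref{eq:cap}, and it exactly offsets the changes of errands on the two piles.
\item[(e)] \emph{$i$ is a junior and both $u$ and $v$ are held with piles.} By \eqref{eq:cap}, $k\ge4$ and $k_b\ge1$. Lower $k_b$ by $1$.
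\end{enumerate}
In each case, either $k$ falls by $1$, or $k$ is unchanged and some $a_h$ rises by at least $\varepsilon_i/\delta$. So the right side of \eqref{eq:budget} falls by at least $3\varepsilon_i$, and \eqref{eq:budget} holds for the new parameters. A raised $a_h$ is at most $x_h<\tau$, and the conditions on $k_1,k_2,k_3$ are preserved. The new matrix is therefore a locked frame. By (P1), it gives a strictly dominating allocation.
\end{proof}

\subsection{Tasks}\label{sec:tasks}

Every task has a \emph{size}, which is its cost to every agent, with one exception. Agent $j$ has $N_j=(\Lambda-B_j)/\delta^2$ tasks called her \emph{flags}, and each costs her $\delta^2$ more than its size. The total size will be $6\sigma-\Lambda$, so that $c_j(O)=6\sigma$ for all $j$. Put
\[
K=10^{20},\qquad\theta=K^7,\qquad\gamma=K^8,
\]
and note that $N_j<K/100$.

\paragraph{Patterns}
A \emph{pattern} is a pair $(y,p)$, where $\sum_{b=1}^6y_b=-\Lambda$ and the $p_{jb}$ are nonnegative integers with $\sum_bp_{jb}=N_j$. A partition \emph{realizes} it if bundle $b$ has size $\sigma+y_b$ and contains $p_{jb}$ flags of agent $j$. The matrix of such a partition is $(y_b+\delta^2p_{jb})$. We make a finite list of patterns of two types.
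\begin{itemize}
\item There is one \emph{core pattern} for each frame $M$ in the core. For $b\le5$ let $y_b$ be the minimum of column $b$, and let $y_6$ be determined by the sum. Since the gain is at most $\Lambda$, $y_6$ is at most the minimum of column $6$. Put $p_{jb}=(M_{jb}-y_b)/\delta^2$. This pattern has matrix $M$, and $|y_b|\le3\Lambda$.
\item The \emph{outer patterns} are all patterns with $\tau/2\le y_1<\tau/2+\gamma$, with $0\le y_b<\gamma$ for $2\le b\le5$, and with $p_{j1}=0$ for all $j$.
\end{itemize}

\paragraph{Weights}
For each listed pattern $f$ we create five tasks $(f,2),\dots,(f,6)$, its \emph{slots}. Give all slots $(f,b)$ with $b\le5$ pairwise distinct powers of two as \emph{weights}. Let $L$ be an integer larger than twice the sum of all these powers. Choose the weight of $(f,6)$ so that the five slots of $f$ weigh $L$ in total. A set of slots of weight $L$ must contain exactly one slot of the form $(f,6)$. By uniqueness of binary expansions,
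\begin{equation}\label{eq:slots}
\text{a set of slots has weight $L$ only if it consists of the five slots of one pattern.}
\end{equation}
Let $P$ be the total weight of all slots, and let $Q=2P+2$.

\paragraph{Sizes}
Each task in Table~\ref{tab} has a weight $w$, a \emph{surcharge} $e$ and an \emph{offset} $\varphi$. Its size is $wD+eE+\varphi$, where $D$ and $E$ are fixed below.

\begin{table}[ht]
\centering
\begin{tabular}{l|ccc}
task & $w$ & $e$ & $\varphi$\\ \hline
$N_j$ flags of agent $j$, for $j=1,\dots,6$ & $0$&$0$&$K^j$\\
slot $(f,b)$, where $f=(y,p)$ & as above&$0$&$\theta+y_b-\sum_jp_{jb}K^j$\\
five \emph{dials} for each $\rho\in\delta^2\mathbb Z\cap[\gamma,2\gamma)$ & $Q$&$0$&$-\rho$\\
one \emph{key} & $L+1$&$3$&see text\\
one \emph{spacer} for each $w\in\{P+2,\dots,Q\}$ & $w$&$2$&$0$\\
\emph{units} & $1$&$4$&$0$\\
\emph{blocks} & $Q$&$0$&$0$
\end{tabular}
\caption{The tasks other than grains.}\label{tab}
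\end{table}

The remaining quantities are chosen in the following order.
\begin{enumerate}
\item The offset of the key makes the sum of all offsets equal to $6\theta-\Lambda$.
\item The number of units lies in $[5Q,6Q)$ and makes the total weight $V$ of the tasks other than blocks congruent to $6P+1$ modulo $Q$.
\item Take an integer $W\ge V+6Q$ with $W\equiv P\pmod Q$. The number of blocks makes the total weight $6W+1$.
\item Let $m$ be the sum of the absolute values of all offsets, so $m\ge\gamma$. Let $E\ge10m$ be a multiple of $\gamma$. With $e_{\rm tot}$ the total surcharge, put
\[
R=(e_{\rm tot}+1)E,\qquad D=100R,\qquad \sigma=(W+1)D+3E+\theta .
\]
\item Add $(5D+18E-e_{\rm tot}E)/\gamma$ further tasks, the \emph{grains}, each of size $\gamma$ and weight $0$.
\end{enumerate}
All sizes are positive and their sum is $6\sigma-\Lambda$. Modulo $\gamma$, the size of a bundle is the sum of its offsets. A bundle of weight $w$ without grains has size within $R$ of $wD$.

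The idea is that some bundle must have weight above $W$. To stay near size $\sigma$, it has to take every dial and all slots except those of one pattern. These five slots then determine the partition. Once a bundle is allowed to be sufficiently larger, the dials become available and can tune all sizes freely.

We will build partitions by the following \emph{completion}. Suppose that all tasks other than units, blocks and grains have been distributed, and we are given target weights that are at least $V$ and sum to $6W+1$. Give each of five bundles fewer than $Q$ units, so that its weight is correct modulo $Q$, and give the remaining units to the sixth. Then use the blocks to meet the targets exactly. We can arrange that one chosen bundle, if its weight is already correct modulo $Q$, receives no unit. Finally, suppose we are given target sizes that sum to $6\sigma-\Lambda$. If each current size is at most its target and congruent to it modulo $\gamma$, the grains fill the differences exactly.

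\begin{lemma}\label{lm:rigid}
The tasks satisfy (P2) and (P4).
\end{lemma}

\begin{proof}
(P2). Take a partition with sizes $\sigma+z_b$, so that $\sum_bz_b=-\Lambda$. Every entry of column $b$ is at least $z_b$, so the matrix is a frame. It is open if some $z_b\ge\tau/2$. Assume therefore that all $z_b<\tau/2$, and hence that all $|z_b|\le\Lambda+1$. We show that the partition realizes a core pattern.

Some bundle, say $L_1$, has weight $w\ge W+1$. If $e$ is its surcharge, then $wD+eE-m<\sigma+1$. This forces $w=W+1$ and $e\le3$. Thus $L_1$ contains no unit, and at most one task that is a spacer or the key. Its weight is $P+1$ modulo $Q$, and its slots have total weight in $[0,P]$. Slots alone cannot give this residue. Nor can slots with a spacer, since their weight lies in $[P+2,Q+P]$. So $L_1$ contains the key and slots of weight $P-L$. By \eqref{eq:slots}, the slots outside $L_1$ are those of one pattern $f=(y,p)$.

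Let $L_1$ contain $q_j$ flags of agent $j$. The choice of the key's offset gives
\[
z_1=y_1+\sum_j(q_j-p_{j1})K^j+\sum_{\text{dials outside }L_1}\rho\ +\ \gamma\cdot(\text{number of grains in }L_1).
\]
If $f$ were an outer pattern, we would have $z_1\ge y_1\ge\tau/2$. So $f$ is a core pattern. The first two terms then sum to at least $-3\Lambda-\theta$, and each $\rho\ge\gamma$, so all dials are in $L_1$.

Consider any other bundle, of size $\sigma+z$. Let $S\subseteq\{2,\dots,6\}$ index its slots, and let it contain $q_j$ flags of agent $j$. Comparing its size with its offsets gives
\[
(|S|-1)K^7+\sum_{j=1}^6\Bigl(q_j-\sum_{b\in S}p_{jb}\Bigr)K^j+\Bigl(\sum_{b\in S}y_b-z\Bigr)\equiv0\pmod{K^8}.
\]
Each bracket has absolute value below $K/100$. So the left side has absolute value below $K^8$, and it is zero. Reducing modulo $K,K^2,\dots$ in turn shows that every bracket is zero. The bundle therefore has exactly one slot $(f,b)$, has size $\sigma+y_b$, and has the flags prescribed for bundle $b$. This holds for all five bundles, and hence by subtraction also for $L_1$. So the partition realizes $f$, up to order.

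(P4). Put $Y=(Q-\frac12)D$, and suppose that $x_j>Y$ in a PROPX allocation. Every chore held by $j$ costs her at least $x_j$. So she holds only tasks of weight $Q$, and $x_j\le QD+2E$. Thus $x_j$ is within $D/2$ of $QD$.

On the other hand, her cost is within $R$ of a multiple of $QD$. Since $W+1\equiv Q/2\pmod Q$, the share $\sigma$ is within $R$ of an odd multiple of $QD/2$. So $x_j$ is within $2R$ of an odd multiple of $QD/2$, a contradiction.
\end{proof}

\begin{lemma}\label{lm:flex}
The tasks satisfy (P1) and (P3).
\end{lemma}

\begin{proof}
Let $f=(y,p)$ be a listed pattern. Put the key, all dials and all slots of the other patterns in bundle $1$. Put slot $(f,b)$ in bundle $b$, put the spacers in bundle $6$, and distribute the flags according to $p$. Complete to weights $(W+1,W,\dots,W)$ with no unit in bundle $1$. Before grains are added, bundle $1$ has size exactly $\sigma+y_1$. Every other bundle $b$ has size congruent to $\sigma+y_b$ modulo $\gamma$ and at most $WD+R<\sigma-E$. Hence we can realize every pattern $(y',p)$ such that
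\begin{equation}\label{eq:real}
y'\equiv y\pmod\gamma,\qquad y'_1\ge y_1,\qquad y'_b\ge-E\ \text{ for } b\ge2.
\end{equation}
Taking $y'=y$ for the core patterns proves (P1).

For (P3), let $y$ be as stated there. It suffices to give each agent $j$ a bundle of size $s_j=\sigma+y_j$ that contains none of her own flags.

Suppose that $\max_jy_j<m$. Then every $y_j\ge-\Lambda-5m\ge-E$. Assign bundle $1$ to an agent with the largest $y_j$, and assign the other bundles arbitrarily. Choose a distribution of flags with none in bundle $1$ and none given to its own agent. Reducing the coordinates of $y$ modulo $\gamma$ gives an outer pattern, and \eqref{eq:real} applies.

Suppose now that $\max_jy_j\ge m$. Put $w_j=\lfloor(s_j-R)/D\rfloor$. Any bundle without grains and with weight at most $w_j$ has size at most $s_j$. Since $y_j\ge-5QD$, we have $w_j\ge W-5Q$. Since $\sum_js_j=6\sigma-\Lambda$, we have $6W\le\sum_jw_j\le6W+6$. We now choose target weights and place the key, slots and spacers.

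If $\sum_jw_j\ge6W+1$, lower one $w_j$ by at most $5$ so that the sum is $6W+1$. Use these targets, and place the key, slots and spacers arbitrarily.

If $\sum_jw_j=6W$, one agent must take one more unit of weight. Put $r_j=s_j-(w_j+1)D$. Then $r_j<R$ and $\sum_jr_j=18E+6\theta-\Lambda>18E$. We claim that some agent $h$ satisfies one of
\[
\text{(i) } w_h\equiv W\ (\mathrm{mod}\ Q)\text{ and }r_h\ge3E+m,\qquad
\text{(ii) } w_h\not\equiv W\ (\mathrm{mod}\ Q)\text{ and }r_h\ge2E+m.
\]
If some $w_j\not\equiv W$, failure of the claim would give $\sum_jr_j<17E+6m<18E$. So suppose all $w_j\equiv W$. From $r_j>-5R$ and $y_j\le Y$ we get $w_j<W+Q$, and therefore all $w_j=W$. Then $r_j=3E+\theta+y_j$, and an agent with $y_j\ge m$ satisfies (i). This proves the claim.

Give $h$ the target $w_h+1$ and every other agent $j$ the target $w_j$. We match $h$'s target modulo $Q$ without using units. In case (i), she takes the key and all slots except those of one pattern. In case (ii), let $r\in\{1,\dots,Q\}$ be the residue of $w_h+1$, so that $r\ne P+1$. If $r\ge P+2$, she takes the spacer of weight $r$. If $r\le P$, she takes all slots and the spacer of weight $Q+r-P$. Any remaining key, slots and spacers go to another agent. Whichever flags and dials $h$ receives, her completed bundle will have size at most $s_h$ before grains are added.

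With the targets chosen, give every flag to an agent other than its own. Give each of five agents one dial that makes the sum of her offsets congruent to $s_j$ modulo $\gamma$. Give all other dials to the sixth agent, whose congruence then follows from the total. Completion yields the sizes $s_j$.
\end{proof}

The three lemmas give our main result.

\begin{theorem}\label{th:main}
There is an instance with six agents, equal shares and strictly positive additive costs in which every PROPX allocation is strictly dominated. In particular, no allocation is both PROPX and PO.
\end{theorem}

\begin{corollary}
For six agents and a suitable number of chores, the cost profiles with no PROPX and weakly PO allocation contain a nonempty open set.
\end{corollary}

\begin{proof}
In the instance of Theorem~\ref{th:main}, each of the finitely many allocations violates PROPX or is strictly dominated. Both are expressed by strict inequalities.
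\end{proof}

\section{Existence}

If $n=1$, or if some agent has $c_i(O)=0$, we can give that agent every chore. Otherwise, scale the costs so that $c_i(O)=n$. A bundle is \emph{light} for $i$ if it costs her at most $1$. An agent is \emph{light} if her own bundle is light for her, and \emph{heavy} otherwise. Her \emph{excess} is $z_i=\max\{c_i(\pi_i)-1,0\}$.

For an allocation of any subset of the chores, draw an arc $i\to j$ if $j$'s bundle is light for $i$, allowing loops. Every agent has an outgoing arc. \emph{Trading} along a cycle, as in envy-cycle elimination~\cite{LMMS}, makes every agent on the cycle light.

\begin{lemma}\label{lm:place}
Consider an allocation of $O\setminus\{o\}$ with at most one light agent. Either a light agent can take $o$ and stay light, or some cycle contains a heavy agent.
\end{lemma}

\begin{proof}
If a light agent cannot take $o$, the other $n-1$ bundles cost her less than $n-1$ in total, so she has an arc to another agent. Every heavy agent also has such an arc. Hence there is a cycle of length at least two, and it contains a heavy agent.
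\end{proof}

\begin{theorem}\label{th:rank}
Suppose there are an agent $d$ and an order $o_1,\dots,o_m$ of the chores such that $c_j(o_1)\ge\dots\ge c_j(o_m)$ for all $j\ne d$. Then a PROPX and PO allocation exists.
\end{theorem}

\begin{proof}
Define the \emph{index} of a heavy agent $j$ as the number of chores in $O$ that cost her at least $z_j$. Let $\Phi_r$ be the total excess of the agents of index $r$. Among the allocations in which $d$ is light, minimize $\Phi=(\Phi_0,\dots,\Phi_m)$ lexicographically, and then minimize total cost. Lowering an excess lowers $\Phi$ lexicographically, so the result is PO.

Suppose that agent $i$ holds $o_t$ with $0<c_i(o_t)<z_i$. Her index $r$ is less than $t$. Remove $o_t$. By Lemma~\ref{lm:place}, possibly after trading along a cycle, either $d$ can take $o_t$ and stay light, or some agent $j\ne d$ is light. Give $o_t$ to that agent. In the second case $z_j\le c_j(o_t)$, so $j$ is light or has index at least $t>r$. In both cases $z_i$ falls and $d$ remains light. Thus $\Phi_r$ falls and no earlier coordinate rises, a contradiction.
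\end{proof}

Call an allocation \emph{minimal} if it is PO and its excess vector is coordinatewise minimal among all allocations. Every excess vector is at least that of some minimal allocation.

\begin{lemma}\label{lm:onelight}
A minimal allocation with at most one light agent is PROPX.
\end{lemma}

\begin{proof}
Suppose that $i$ holds $o$ with $0<c_i(o)<z_i$. Removing $o$ leaves $i$ heavy, so Lemma~\ref{lm:place} applies. If a light agent can take $o$ and stay light, the excess vector falls. Otherwise, trade along a cycle that contains a heavy agent, and return $o$ to $i$. If $i$ is on the cycle, her new excess is at most $c_i(o)<z_i$. If she is not, her excess is unchanged and another heavy agent has become light. No excess rises, so minimality is contradicted.
\end{proof}

\begin{lemma}\label{lm:twoheavy}
Some minimal allocation is PROPX or has at least two heavy agents.
\end{lemma}

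\begin{proof}
Assume that no minimal allocation is PROPX. Let $T_j$ be the least excess of $j$ over the allocations in which everyone else is light. It is attained by a minimal allocation $\pi^j$. So there is $o_j\in\pi^j_j$ with $0<c_j(o_j)<T_j$. It suffices to find an allocation with $z_j<T_j$ for all $j$, because a minimal allocation below it must have at least two heavy agents.

If $o_i=o_j$ for some $i\ne j$, move this chore from $i$ to $j$ in $\pi^i$. Otherwise let $C=\{o_1,\dots,o_n\}$. By averaging, there is an $i$ with
\begin{equation}\label{eq:avg}
\sum_j c_j(o_i)/c_j(C)\le1 .
\end{equation}
Remove $C$ from $\pi^i$. Let $S$ be a strongly connected component of the resulting graph with no outgoing arc. If $i\in S$, trade along a cycle through $i$, which makes everyone light, and give each $o_j$ to $j$.

Suppose that $i\notin S$. By \eqref{eq:avg}, some $j\in S$ has $c_j(o_i)\le c_j(C)/|S|$. Each bundle outside $S$ costs $j$ more than $1$, so the bundles in $S$ cost her at most $|S|-c_j(C)$ in total. One of them therefore costs her at most $1-c_j(o_i)$. The arc from $j$ to its holder lies on a cycle in $S$. Trade along this cycle and give $o_i$ to $j$, who stays light. Then give $o_h$ to $h$ for every $h\ne i$. Each $h\ne i$ has excess at most $c_h(o_h)<T_h$, and $i$ has lost $o_i$ and received nothing.
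\end{proof}

With at most three agents, two heavy agents leave at most one light agent. Lemmas~\ref{lm:onelight} and~\ref{lm:twoheavy} thus imply the following.

\begin{theorem}\label{th:three}
For at most three agents with additive costs and equal shares, a PROPX and PO allocation always exists.
\end{theorem}

\section{Discussion}

Theorem~\ref{th:main} shows that ``one item'' in the result of~\cite{AMS} cannot be replaced by ``any item'', even for chores, where PROPX by itself is always attainable. Neither generic costs nor weak Pareto optimality restores compatibility. The role of equal shares is nevertheless visible: with unequal shares two agents suffice for a counterexample~\cite{AL}, whereas with equal shares three do not.

\paragraph{Extending the result}
We have not decided the cases of four and five agents. Our instance is explicit, but its number of chores is enormous, and it would be interesting to find a small one. The proofs of Theorems~\ref{th:rank} and~\ref{th:three} do not yield polynomial-time algorithms. One may also ask for the smallest factor by which the share in the definition of PROPX must be enlarged to guarantee compatibility with PO. By Theorem~\ref{th:main}, this factor is strictly greater than one.

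\begin{thebibliography}{99}
\bibitem{AL} H.~Aziz and B.~Li. On the incompatibility of weighted PROPX and Pareto optimality for indivisible chores. arXiv:2608.16130, 2026.
\bibitem{ALMWZ} H.~Aziz, B.~Li, H.~Moulin, X.~Wu, and X.~Zhu. Almost proportional allocations of indivisible chores: Computation, approximation and efficiency. \emph{Artificial Intelligence}, 331, 2024.
\bibitem{AMS} H.~Aziz, H.~Moulin, and F.~Sandomirskiy. A polynomial-time algorithm for computing a Pareto optimal and almost proportional allocation. \emph{Operations Research Letters}, 48(5):573--578, 2020.
\bibitem{HT} W.~He and B.~Tao. EFX for additive chores: Nonexistence, Pareto incompatibility, and bi-valued existence. arXiv:2606.08872, 2026.
\bibitem{Karp} R.~M. Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, pages 85--103, 1972.
\bibitem{KPW} D.~Kurokawa, A.~D. Procaccia, and J.~Wang. Fair enough: Guaranteeing approximate maximin shares. \emph{Journal of the ACM}, 65(2), 2018.
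\bibitem{LLW} B.~Li, Y.~Li, and X.~Wu. Almost (weighted) proportional allocations for indivisible chores. In \emph{Proceedings of the ACM Web Conference}, 2022.
\bibitem{LMMS} R.~J. Lipton, E.~Markakis, E.~Mossel, and A.~Saberi. On approximately fair allocations of indivisible goods. In \emph{Proceedings of EC}, 2004.
\bibitem{MRT} S.~Mahabadi, P.~Ramakrishnan, and J.~Tarnawski. Pareto inefficiency of EFX. arXiv:2610.29201, 2026.
\bibitem{Mahara} R.~Mahara. Existence of fair and efficient allocation of indivisible chores. In \emph{Proceedings of SODA}, 2026.
\bibitem{Moulin} H.~Moulin. Fair division in the internet age. \emph{Annual Review of Economics}, 11:407--441, 2019.
\end{thebibliography}

\appendix
\section{Example}

\begin{example}[A Pareto improvement can destroy PROPX]\label{ex}
Each agent below has proportional share $20$.
\[
\begin{array}{c|cccc}
 &a&b&o&g\\ \hline
1&\boxed{24}&22&1&13\\
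2&16&\boxed{12}&\boxed{6}&26\\
3&20&20&10&\boxed{10}
\end{array}
\]
The boxed allocation is PROPX. If agents 1 and 2 exchange bundles, their costs fall from $24$ and $18$ to $23$ and $16$. But agent 1 now exceeds her share even after dropping $o$. The chore $o$ plays the role of an errand in Lemma~\ref{lm:dom}: by taking it, agent 1 pays for a slightly cheaper bundle of large chores.
\end{example}

\end{document}
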